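# A short proof of Bate's theorem on optimal cocharacters of centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate proved that Kempf's optimal class of cocharacters is compatible with passing from a reductive group $G$ to the connected centralizer of a $G$-completely reducible subgroup. We prove this in every characteristic from textbook structure theory. We do not assume Kempf's theorem, the Hilbert–Mumford theorem, the Cartan decomposition or the reductivity of the centralizer. The main new ingredient is a proof of the Cartan decomposition by minimizing the valuation of one determinant.

## 1. The theorem

Let $G$ be a connected reductive group over an algebraically closed field $k$. A subgroup $K$ is *$G$-completely reducible* if every parabolic subgroup containing $K$ has a Levi subgroup containing $K$.

Write $Y(M)$ for the set of cocharacters of an algebraic group $M$, and $g\cdot\lambda$ for the conjugate of $\lambda$ by $g$. Fix a *length function* $\|\cdot\|$ on $Y(G)$. This is a conjugation-invariant nonnegative function whose square is given, on each maximal torus, by a positive definite integral bilinear form.

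Let $X$ be an affine $G$-scheme of finite type over $k$, and let $S$ be a closed $G$-subscheme with ideal $I\subseteq k[X]$. Neither need be reduced. Put $O=k[[t]]$ and $F=k((t))$, with valuation $\operatorname{ord}$. For $\xi\in X(F)$ define
$$
\operatorname{ord}_S\xi=\begin{cases}\min_{f\in I}\operatorname{ord}f(\xi)&\text{if }\xi\in X(O),\\ -\infty&\text{otherwise.}\end{cases}
$$
For a $k$-point $y\notin S$ and $\lambda\in Y(G)$, put
$$
\alpha_y(\lambda)=\operatorname{ord}_S(\lambda(t)y).
$$
When $\lim_{t\to0}\lambda(t)y$ exists, this is Kempf's integer $\alpha_{S,y}(\lambda)$, the degree of the pullback of $S$ to $\mathbb A^1$. It is positive exactly when the limit exists and lies in $S$.

Let $x\notin S$, and let $M\subseteq G$ be a closed subgroup. Suppose that $\alpha_x(\lambda)/\|\lambda\|$ has a positive maximum on $Y(M)\setminus\{0\}$. We then say that the *optimal class* $\Omega_M(x,S)$ is defined. It consists of the indivisible cocharacters of $M$ attaining the maximum. It is nonempty, because the ratio is the same for $\lambda$ and its positive multiples.

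**Theorem** (Bate [Ba, Theorem 4.4]). *Let $K$ be a $G$-completely reducible subgroup fixing $x\in X(k)$, and put $H=C_G(K)^0$. Suppose that $S$ meets $\overline{Gx}$ and does not contain $x$. Then:*

1. *$Hx$ is not closed;*
2. *$S$ meets $\overline{Hx}$;*
3. *$\Omega_G(x,S)$ and $\Omega_H(x,S)$ are defined, and $\Omega_H(x,S)=\Omega_G(x,S)\cap Y(H)$.*

### Previous work

In characteristic zero, (1) follows from Luna [Lu], and (2) and (3) are close to [Ke, Corollary 4.5]. Hesselink treated the case where $K$ is a torus [He, Proposition 9.4].

The simplest proof of the general statement known to me is Bate's. It is short on the page because it quotes two substantial results.

* **The Kempf–Rousseau theorem** ([Ke, Theorem 3.4 and Corollary 3.5], [Ro]) is applied to both $G$ and $H$. It is also an input to the later work [BGM]. It rests on the Hilbert–Mumford theorem, and hence on the Cartan decomposition of $G(F)$, due to Iwahori–Matsumoto [IM] and Bruhat–Tits [BT]. Alper, Halpern-Leistner and Heinloth [AHH] gave a short proof of that decomposition. It uses the affineness of $\mathrm{GL}_n/G$, extension of torsors over a punctured surface, and equivariant deformation theory.
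* **The reductivity of $H$** [BMR, Proposition 3.12] is needed to apply Kempf's theorem to $H$. Its proof uses the characterization of complete reducibility by closed orbits in $G^n$, together with the Matsushima–Richardson criterion for a coset space to be affine [Ri].

### What is new

The theorem is Bate's. The proof below uses none of the results just listed, and it makes three simplifications.

* The Cartan decomposition follows in a few lines from one minimal choice (Section 3). This is modelled on the choice of a pivot in the Smith normal form, but needs no induction. It uses no affine Tits system, building or deformation theory.
* No optimality theory or structure theory is used for $H$. A reader who grants Kempf's theorem for $G$ needs only Step 4 of Section 4.
* The reductivity of $H$ becomes a short consequence of the theorem (Section 5), with no appeal to the closed-orbit characterization or to Matsushima's criterion.

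To my knowledge the arguments of Sections 3 and 5 are new. In Section 4, Step 1 follows Mumford's use of arcs [Mu, Chapter 2], and Steps 2 and 3 are a condensed form of Kempf's convexity argument. Conjugating the cocharacter within its parabolic subgroup, in Step 4, is Bate's idea.

## 2. Standard facts

We use the following structure theory; see [Bo, §§11, 14] and [Sp, §§6.2, 8.3, 8.4, 13.4]. Fix a maximal torus $T$ with normalizer $N$. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups, with unipotent radicals $U$ and $U^-$.

**(A) Bruhat decomposition.** We have $G=B^-NB$, and $G=PNP$ for every parabolic subgroup $P\supseteq T$. Multiplication identifies $U^-\times T\times U$ with the open subvariety $B^-B$.

**(B) Flag varieties.** The variety $G/P$ is projective for every parabolic subgroup $P$. The map $G\to G/B$ has Zariski-local sections.

**(C) Parabolic subgroups.** The parabolic subgroups of $G$ are the groups
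$$P_\lambda=\{g:\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\},\qquad\lambda\in Y(G).$$
Let $L_\lambda$ be the centralizer of $\lambda$. The Levi subgroups of $P_\lambda$ are the groups $L_{p\cdot\lambda}$ with $p\in P_\lambda$. The unipotent radical $U_\lambda$ of $P_\lambda$ consists of the $g$ for which the limit is $1$. The set $U_{-\lambda}P_\lambda$ is open, and $U_{-\lambda}\cap P_\lambda=1$.

## 3. The Cartan decomposition

**Lemma.** $G(F)=G(O)\,T(F)\,G(O)$.

*Proof.* We start with two classical observations. By (B), an $F$-point of $G/B$ extends to an $O$-point, which lifts to $G(O)$ because $O$ is local. The same holds for $B^-$, so
$$G(F)=G(O)B(F)=B^-(F)G(O).$$

Next, write $\operatorname{Lie}G=\operatorname{Lie}U\oplus\operatorname{Lie}B^-$, and let $d(g)$ be the determinant of the upper left block of $\operatorname{Ad}(g)$. Since $B$ preserves the first summand and $B^-$ the second,
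$$d(b^-gb)=d(b^-)\,d(g)\,d(b)\qquad(b^-\in B^-,\ b\in B),$$
and $d$ has no zero on $B$ or $B^-$. An element of $N\setminus T$ sends some positive root to a negative root, so $d$ vanishes on it. By (A), the open set $\{d\ne0\}$ is therefore $B^-B$.

Now let $D$ be a double coset of $G(O)$ in $G(F)$. The matrix entries of $\operatorname{Ad}(\gamma)$, for $\gamma\in D$, have bounded pole order, so $\operatorname{ord}d$ is bounded below on $D$. **Choose $\gamma\in D$ with $\operatorname{ord}d(\gamma)$ minimal.**

Write $\gamma=cb$ with $c\in G(O)$ and $b\in B(F)$. Since $b$ also lies in $D$,
$$\operatorname{ord}d(c)+\operatorname{ord}d(b)=\operatorname{ord}d(\gamma)\le\operatorname{ord}d(b)<\infty.$$
Thus $d(c)$ is a unit of $O$, which means that $c$ is an $O$-point of $B^-B$. Hence $\gamma\in U^-(O)B(F)$. The same argument applied to $\gamma\in B^-(F)G(O)$ gives $\gamma\in B^-(F)U(O)$.

By (A), the factorization $\gamma=u^-\tau u$ in $U^-(F)T(F)U(F)$ is unique. So $u^-\in U^-(O)$ and $u\in U(O)$, and therefore $\tau\in D$. ∎

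## 4. Proof of the theorem

For $m\ge0$, the condition $\operatorname{ord}_S\xi\ge m$ says that $\xi\in X(O)$ and that $\xi$ lies in $S$ modulo $t^m$. Since $S$ is $G$-stable, $\operatorname{ord}_S$ is invariant under $G(O)$. Applying this to $g\in G$ and to $\lambda(t)p\lambda(t)^{-1}$, for $p\in P_\lambda$, gives
$$
\alpha_{gy}(g\cdot\lambda)=\alpha_y(\lambda),\qquad \alpha_{py}(\lambda)=\alpha_y(\lambda).\tag{a}
$$

Both $k[X]$ and $I$ are sums of $T$-weight spaces. So we can choose algebra generators $f_1,\dots,f_r$ of $k[X]$ such that $f_1,\dots,f_s$ generate the ideal $I$, and $f_i(\tau y)=\chi_i(\tau)f_i(y)$ for characters $\chi_i$ of $T$. Put $\varepsilon_i=1$ for $i\le s$ and $\varepsilon_i=0$ for $i>s$. For $y\in Gx$ define the convex polyhedron
$$
\Pi(y)=\{v\in Y(T)\otimes\mathbb R:\ \langle\chi_i,v\rangle\ge\varepsilon_i\text{ whenever }f_i(y)\ne0\}.
$$
There are at most $2^r$ such polyhedra. None contains $0$, because $Gx$ misses $S$.

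For an integer $m\geq1$, we have $\operatorname{ord}_S\xi\ge m$ if and only if $\operatorname{ord}f_i(\xi)\ge m\varepsilon_i$ for all $i$. Hence, for $\lambda\in Y(T)$,
$$
\alpha_y(\lambda)\ge m\iff\lambda/m\in\Pi(y).\tag{b}
$$

**Step 1. Some $\Pi(y)$ is nonempty.**

Take $z\in S\cap\overline{Gx}$. By curve selection there is $\gamma\in G(F)$ such that $\gamma x$ lies in $X(O)$ and reduces to $z$. (Close up the graph of $g\mapsto gx$ in $\overline G\times X$, where $\overline G$ is a projective closure of $G$. In this closure take an irreducible curve that meets the graph and passes through a point over $z$. Normalize it and complete at a point over $z$.)

By the Lemma, $\gamma=c'\tau c$ with $c,c'\in G(O)$ and $\tau\in T(F)$. Then $\operatorname{ord}_S(\tau cx)\ge1$. Put $y=c(0)x$, and define $\eta\in Y(T)$ by $\langle\chi,\eta\rangle=\operatorname{ord}\chi(\tau)$ for all characters $\chi$. If $f_i(y)\ne0$, then $f_i(cx)$ is a unit of $O$, so
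$$\langle\chi_i,\eta\rangle=\operatorname{ord}f_i(\tau cx)\ge\varepsilon_i.$$
Thus $\eta\in\Pi(y)$.

**Step 2. A shortest vector gives a maximizing cocharacter.**

The union of the $\Pi(y)$ is closed, nonempty and misses $0$. Let $v$ be a point of it with least norm $\rho>0$. The theorem is unchanged if $(x,K)$ is replaced by $(gx,gKg^{-1})$, so we may assume that $v\in\Pi(x)$.

The inequalities of $\Pi(x)$ that are equalities at $v$ cut out a rational affine subspace. A neighbourhood of $v$ in this subspace lies in $\Pi(x)$, so $v$ is the orthogonal projection of $0$ onto the subspace. Hence $v$ is rational, say $v=\lambda/m$ with $\lambda\in Y(T)$ and an integer $m\ge1$. By (b), $\alpha_x(\lambda)/\|\lambda\|\ge1/\rho$.

Conversely, let $\nu\in Y(G)$ have $a=\alpha_x(\nu)>0$, and choose $g$ with $g\cdot\nu\in Y(T)$. By (a) and (b), $(g\cdot\nu)/a\in\Pi(gx)$, so $a/\|\nu\|\le1/\rho$. Thus $\alpha_x/\|\cdot\|$ has maximum $1/\rho$ on $Y(G)\setminus\{0\}$, attained at $\lambda$.

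**Step 3. $K\subseteq P_\lambda$.**

Let $g\in K$. By (A), write $g=p^{-1}nq$ with $p,q\in P_\lambda$ and $n\in N$. Since $gx=x$, we may put $y=px=nqx$. By (a),
$$\alpha_y(\lambda)=\alpha_x(\lambda)\ge m,\qquad \alpha_y(n\cdot\lambda)=\alpha_{qx}(\lambda)=\alpha_x(\lambda)\ge m.$$
So $\Pi(y)$ contains both $\lambda/m$ and $(n\cdot\lambda)/m$. Both have norm $\rho$. They must coincide, since otherwise their midpoint would be a shorter vector in $\Pi(y)$. Hence $n\in L_\lambda$, and $g\in P_\lambda$.

**Step 4. Conclusion.**

By complete reducibility and (C), $K$ centralizes $\mu=p\cdot\lambda$ for some $p\in P_\lambda$. The image of $\mu$ is connected, so $\mu\in Y(H)$. By (a), $\alpha_x(\mu)=\alpha_{p^{-1}x}(\lambda)=\alpha_x(\lambda)$, so $\mu$ also attains the maximum.

The point $\lim_{t\to0}\mu(t)x$ lies in $S\cap\overline{Hx}$, whereas $Hx$ misses $S$. This proves (1) and (2).

The maximum over $Y(G)$ is attained in the subset $Y(H)$. So the maximizers for $H$ are exactly the maximizers for $G$ that lie in $Y(H)$. Indivisibility means the same in both groups, because a cocharacter has the same image as its positive multiples. This proves (3). ∎

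## 5. The centralizer is reductive

The proof above is complete. However, optimal classes are customarily considered only for reductive groups, so we show that this property of $H$ follows from the theorem.

**Corollary** ([BMR, Proposition 3.12]). *If $K$ is $G$-completely reducible, then $H=C_G(K)^0$ is reductive.*

*Proof.* We first show that the unipotent radical $R$ of $H$ lies in every parabolic subgroup $P\supseteq K$. Let $Z=(G/P)^K$ and $z\in Z$. By complete reducibility and (C), the stabilizer of $z$ is $P_\nu$ for some $\nu$ centralized by $K$. The group $U_{-\nu}$ is normalized by $K$, and its orbit through $z$ is free and open in $G/P$.

If $w\in U_{-\nu}$ and $wz\in Z$, then $(\kappa w\kappa^{-1})z=wz$ for all $\kappa\in K$. By freeness, $w\in C_G(K)$. So every $C_G(K)$-orbit in $Z$ is open. Every orbit is then also closed, and hence projective.

By Borel's fixed point theorem, $R$ fixes a point in the orbit of the base point. Being normal in $C_G(K)$, it fixes the whole orbit. Thus $R\subseteq P$.

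Now suppose $1\ne u\in R$. Then $u$ lies in the unipotent radical of a Borel subgroup of $G$, so by (C) the closure of its conjugacy class contains $1$. Apply the theorem to $X=G$ under conjugation, with $x=u$ and $S=\{1\}$. It gives $\mu\in Y(H)$ with $u\in U_\mu$. But $K\subseteq P_{-\mu}$, so $u\in U_\mu\cap P_{-\mu}=1$, a contradiction. ∎
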